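\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\usepackage{geometry}

\title{A short proof that the best equivariant predictive density is inadmissible when the variance is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pR}{\hat p_R}
\newcommand{\pG}{\hat p_{\rm GM}}
\newcommand{\piG}{\pi_{\rm GM}}
\newcommand{\RKL}{R_{KL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\section{Introduction}

In three or more dimensions, the sample mean of normal vectors can be uniformly improved under quadratic loss \citep{stein1956}. Density prediction has its own version of this effect. Let $x_1,\dots,x_n$ and $y$ be independent $N_d(\mu,\sigma^2I_d)$ vectors, of which only the first $n$ are observed. A predictive density $\hat p$ for $y$ is assessed by its Kullback--Leibler risk
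\[
\RKL\{(\mu,\eta),\hat p\}=E\left\{\log\frac{\phi(y;\mu,\sigma^2)}{\hat p(y\mid x_1,\dots,x_n)}\right\},\qquad \eta=1/\sigma^2,
\]
where $\phi(\cdot;\mu,\sigma^2)$ is the $N_d(\mu,\sigma^2I_d)$ density. For known $\sigma^2$, \citet{komaki2001} and \citet{george2006} improved on the best equivariant predictive density when $d\ge3$.

Suppose now that $\sigma^2$ is unknown and $n\ge2$. The best equivariant density $\pR$ is then a Student density, which is Bayes for the right invariant prior $\pi_R(\mu,\eta)=1/\eta$ \citep{liang2004}. \citet{kato2009} proved it inadmissible for $d\ge3$. In lower dimension, \citet{komaki2007} obtained an improvement as $n\to\infty$, while \citet{maruyama2012} obtained one for the reversed divergence and raised the question for the present risk.

The closest work is that of \citet{boisbunon2014}. Their main result, Theorem~3.1 in the arXiv version, concerns a Gaussian mixture prior $\piG$ with a shape parameter $\nu$. It states that, for $n=2$ and $d\le4$, the corresponding Bayesian predictive density dominates $\pR$ whenever $0<\nu\le\nu_*$, for some constant $\nu_*>0$. They write the risk difference as a gain minus a cost. The gain is bounded through Beta functions, with separate cases for $d\le n$ and $d>n$, and the cost through digamma functions. A further lemma compares the two bounds, and this comparison is what restricts $n$ and $d$. The lemmas are proved in a supplement, and inadmissibility for $2<n<\infty$ is left as a conjecture. We know of no other proof of their theorem.

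Here we give a short, self-contained proof for the same prior. We keep their split into gain and cost, but bound both by averages of one increasing function,
\begin{equation}\label{eq:f}
f(v)=\frac{(1-v)^{-1/n}-1}{v},\qquad 0<v<1.
\end{equation}
The average for the gain puts more weight on large $v$, so it is the larger, and neither average has to be evaluated. The only tools are Frullani's integral and the inequalities of Bernoulli and Chebyshev. No case distinction or numerical check is needed. The argument applies as it stands to all $n\ge2$ and $d\ge1$, so it also proves the conjecture.

\section{The Bayesian predictive density as a ratio of posterior means}

Put $N=n+1$ and $x_N=y$. For $l\in\{n,N\}$, let $\bar x_l$ be the mean of $x_1,\dots,x_l$, and let
\[
s_l=\sum_{i=1}^l\|x_i-\bar x_l\|^2,\qquad T_l=\sum_{i=1}^l\|x_i\|^2=s_l+l\|\bar x_l\|^2 .
\]
We also use the abbreviations
\[
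\eps=s_N/T_N\in(0,1),\qquad m=nd/2,\qquad M=Nd/2,\qquad p=n/N .
\]
Since $n\ge2$, we have $m\ge d\ge1$.

For any prior $\pi$, the Bayesian predictive density $\hat p_\pi$ is the marginal density of $(x_1,\dots,x_N)$ divided by that of $(x_1,\dots,x_n)$. The ratio of the marginal densities of $(x_1,\dots,x_l)$ under $\pi$ and under $\pi_R$ is
\[
\rho_l=E_R\{\eta\,\pi(\mu,\eta)\mid x_1,\dots,x_l\},
\]
where $E_R$ denotes posterior expectation under $\pi_R$. Hence $\hat p_\pi/\pR=\rho_N/\rho_n$ and, provided the logarithm is integrable,
\begin{equation}\label{eq:diff}
\RKL\{(\mu,\eta),\pR\}-\RKL\{(\mu,\eta),\hat p_\pi\}=E\{\log(\rho_N/\rho_n)\}.
\end{equation}
This is the usual marginal-ratio identity \citep{george2006,boisbunon2014}.

\section{Inadmissibility for every dimension and sample size}

\subsection{The prior and two constants}

Let $\nu>0$, $a=\nu-d/2-1$ and $b=(n-2)d/2+\nu=m-d+\nu$. The prior of \citet{boisbunon2014} is
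\[
\piG(\mu,\eta)=\int_0^1\phi\Big(\mu;0,\frac{1-\lambda}{\eta\lambda}\Big)\,\eta^a\lambda^a(1-\lambda)^{(n-1)d/2-1}\Big(1-\frac{n-1}{n}\lambda\Big)^{-b}d\lambda ,
\]
and $\pG$ denotes its predictive density. Under the substitution $\lambda=\kappa/(1+\kappa)$ all powers of $1+\kappa$ cancel, leaving
\begin{equation}\label{eq:prior}
\eta\,\piG(\mu,\eta)=(2\pi)^{-d/2}\int_0^\infty\kappa^{\nu-1}(1+\kappa/n)^{-b}\,\eta^\nu e^{-\eta\kappa\|\mu\|^2/2}\,d\kappa .
\end{equation}

The function $f$ in \eqref{eq:f} is a chord slope of the increasing, strictly convex function $(1-v)^{-1/n}$. It is therefore positive and strictly increasing, and it is integrable because $n\ge2$. For a bounded weight $w\ge0$ on $(0,1)$ with positive integral, write
\[
\langle w\rangle=\int_0^1f(v)w(v)\,dv\Big/\int_0^1w(v)\,dv .
\]
We shall use Chebyshev's integral inequality in the form
\begin{equation}\label{eq:cheb}
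\langle gw\rangle\le\langle w\rangle\qquad\text{if $g\ge0$ is nonincreasing.}
\end{equation}
It follows by integrating $\{f(v)-f(v')\}\{g(v)-g(v')\}w(v)w(v')\le0$ over the unit square, and it is strict when $w>0$ and $g$ is not constant. Define
\[
\alpha=\big\langle(1-v)^{M-1}1_{(0,p)}(v)\big\rangle,\qquad \beta=\big\langle(1-v)^{m-1}\big\rangle .
\]
These constants depend only on $n$ and $d$. Taking $g(v)=(1-v)^{d/2}1_{(0,p)}(v)$ in \eqref{eq:cheb} gives
\begin{equation}\label{eq:ab}
0<\alpha<\beta<\infty .
\end{equation}

\subsection{Domination}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $d\ge1$. There is a constant $\nu_*>0$, depending only on $n$ and $d$, such that for $0<\nu\le\nu_*$ the Kullback--Leibler risk of $\pG$ is strictly smaller than that of $\pR$ at every $(\mu,\eta)$. In particular, $\pR$ is inadmissible.
\end{theorem}

\begin{proof}
Let $0<\nu<d$, and let $\Delta$ be the risk difference \eqref{eq:diff} for $\pi=\piG$. By Lemma~\ref{lem:form} of the Appendix,
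\[
\Delta=E\{\log K(\eps)\}-\nu E\Big(\log\frac{nT_N}{NT_n}\Big)
\]
for a bounded function $K$. Lemma~\ref{lem:gain} and the concavity of the logarithm bound the gain:
\[
\log K(\eps)\ge\log(1+\eps c_\nu)\ge\eps\log(1+c_\nu),\qquad c_\nu=\frac{\nu(d-\nu)\beta}{m+\nu}.
\]
Lemma~\ref{lem:cost} bounds the cost by $\nu\alpha E(\eps)/m$. Therefore
\begin{equation}\label{eq:bound}
\Delta\ge E(\eps)\left\{\log(1+c_\nu)-\frac{\nu\alpha}{m}\right\}.
\end{equation}
Here $E(\eps)>0$, and the expression in braces does not involve $(\mu,\eta)$. It vanishes at $\nu=0$, where its derivative is $(d\beta-\alpha)/m$. This derivative is positive by \eqref{eq:ab}.
\end{proof}

The case $n=2$, $d\le4$ is the theorem of \citet{boisbunon2014}.

\subsection{Explicit range of the shape parameter}

Theorem~\ref{thm:main} does not rely on this subsection, whose purpose is to show that the shorter proof gives up nothing in the range of $\nu$. For $n=2$ and $d=1,2,3,4$, \citet{boisbunon2014} report numerical values of $\nu_*$ near $0.25$, $0.33$, $0.18$ and $0.05$. The next result gives $0.28$, $0.5$, $1$ and $1.5$.

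\begin{proposition}\label{prop:range}
In Theorem~\ref{thm:main} one may take $\nu_*=(d-1)/2$ if $d\ge2$ and $n\ge2$, and $\nu_*=0.28$ if $d=1$ and $n=2$.
\end{proposition}

\begin{proof}
Since $\log(1+c)>2c/(2+c)$ for $c>0$, the right-hand side of \eqref{eq:bound} is positive whenever $0<\nu<d$ and
\begin{equation}\label{eq:crit}
(d-\nu)(m-\nu\alpha/2)\,\beta\ge(m+\nu)\,\alpha .
\end{equation}
If \eqref{eq:crit} holds for one such $\nu$, it holds for all smaller ones.

Let $d\ge2$ and $\nu=(d-1)/2$. Both $N^{1/n}$ and $N/n$ decrease with $n$, so
\[
\alpha\le f(p)=(N^{1/n}-1)N/n\le\tfrac32(\sqrt3-1)<\tfrac43 .
\]
As $m\ge d\ge2$, it follows that
\[
(d-\nu)(m-\nu\alpha/2)-(m+\nu)\ge\frac{d-1}{2}\Big(m-\frac{d+4}{3}\Big)\ge0 .
\]
Together with $\beta>\alpha$, this gives \eqref{eq:crit}.

For $d=1$ and $n=2$, taking $(1-v)^{1/2}$ as the variable of integration yields
\[
\beta=2\log2>1.38,\qquad
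\alpha=\frac{3\,[\,1-3^{-1/2}+\log\{(1+3^{-1/2})/2\}\,]}{1-3^{-3/2}}<0.69 .
\]
At $\nu=0.28$ the left-hand side of \eqref{eq:crit} is then above $0.897$ and the right-hand side is below $0.884$.
\end{proof}

\section{Discussion}

Several ingredients come from earlier work. The prior, the split of the risk difference, and the comparison of both parts with $E(\eps)$, which is $E(1-u_{n+1})$ in their notation, are due to \citet{boisbunon2014}. So is the use of a chord bound for a concave power in the gain. The cancellation that puts $\rho_n$ in closed form goes back to \citet{maruyama2005}. \citet{hamura2020} adapted the Boisbunon--Maruyama bound on the gain to the prediction of a chi-square variable; they also use integrals resembling those of Lemma~\ref{lem:cost}, and a reduction to the central case. Computing an expected logarithm by Frullani's integral is a classical device, reviewed by \citet{merhav2020}.

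What is new is that the same function $f$ controls both parts. For the cost, this comes from the rescaling $v\mapsto v/p$ in Lemma~\ref{lem:cost}, which absorbs the constant $\log(N/n)$ and aligns the noncentralities of the two samples at once. It also explains why the restriction on $n$ disappears. For fixed $d$, the coefficient of $\nu E(\eps)$ in the gain is of order $n^{-2}$. The earlier digamma bound on the cost has a coefficient of order $n^{-1}$, whereas $\alpha/m$ is of order $n^{-2}$.

We do not claim that the ranges in Proposition~\ref{prop:range} are the largest possible. Nor have we treated the second domination theorem of \citet{boisbunon2014}, which concerns a different class of priors for $d\ge3$.

\appendix

\section{Three lemmas and their proofs}

\begin{lemma}\label{lem:form}
Let $z$ have the ${\rm Beta}(\nu,m)$ distribution and put $q=z/(1-z)$. For fixed $\eps\in(0,1)$, define
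\[
K(\eps)=E_z\{H(\eps q)\},\qquad H(\tau)=(1+\tau)^{b+d/2}(1+N\tau/n)^{-b}.
\]
Then $K$ is bounded and, for the prior $\piG$,
\[
\frac{\rho_N}{\rho_n}=\Big(\frac{NT_n}{nT_N}\Big)^{\nu}K(\eps).
\]
\end{lemma}

\begin{proof}
Let $k=(l-1)d/2$. Under $\pi_R$, the posterior given $x_1,\dots,x_l$ is $\eta s_l\sim\chi^2_{2k}$ and $\mu\mid\eta\sim N_d\{\bar x_l,(l\eta)^{-1}I_d\}$. Integrating first over $\mu$ and then over $\eta$,
\begin{align*}
E_R\big(\eta^\nu e^{-\eta\kappa\|\mu\|^2/2}\big)
&=(1+\kappa/l)^{-d/2}\,E_R\Big[\eta^\nu\exp\Big\{-\frac{\eta\kappa\|\bar x_l\|^2}{2(1+\kappa/l)}\Big\}\Big]\\
&=\frac{2^\nu\Gamma(\nu)}{B(\nu,k)}\,s_l^{-\nu}\,(1+\kappa/l)^{k+\nu-d/2}\Big(1+\frac{\kappa T_l}{ls_l}\Big)^{-k-\nu}.
\end{align*}
Insert this in \eqref{eq:prior} and substitute $\kappa=ls_lq/T_l$. Up to a constant factor that does not depend on $l$,
\[
\rho_l=\Big(\frac{l}{T_l}\Big)^{\nu}\int_0^\infty\frac{(1+\kappa/l)^{k+\nu-d/2}}{(1+\kappa/n)^{b}}\;\frac{q^{\nu-1}(1+q)^{-k-\nu}}{B(\nu,k)}\,dq .
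\]
The second fraction in the integrand is the density of the odds of a ${\rm Beta}(\nu,k)$ variable. For $l=n$ the first fraction equals $1$. For $l=N$ we have $k=m$ and $\kappa=N\eps q$, so it equals $H(\eps q)$. Finally, $H(\eps q)\le(1+q)^{d/2}=(1-z)^{-d/2}$, which has finite mean because $m>d/2$.
\end{proof}

\begin{lemma}\label{lem:gain}
If $0<\nu<d$, then $K(\eps)\ge1+\eps\,\nu(d-\nu)\beta/(m+\nu)$.
\end{lemma}

\begin{proof}
For $\tau\ge0$, put $Y=(1+\tau)^{1/n}$ and $t=\tau/\{n(1+\tau)\}$, so that
\[
H(\tau)=Y^m(1+t)^{-(m-d)-\nu}.
\]
Bernoulli's inequality gives $1/Y=(1-nt)^{1/n}\le1-t$, whence $t\le Yt\le Y-1$. Using these bounds, $m\ge d$, and Bernoulli's inequality twice more,
\[
H(\tau)\ge Y^d(1+t)^{-\nu}\ge\{Y(1-\nu t/d)\}^d\ge\{1+(1-\nu/d)(Y-1)\}^d\ge1+(d-\nu)(Y-1).
\]
At $\tau=\eps q$, concavity in $\eps$ gives $Y-1\ge\eps\{(1+q)^{1/n}-1\}=\eps zf(z)$. It remains to note that
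\[
E_z\{zf(z)\}=\frac{\nu}{m+\nu}\big\langle v^{\nu}(1-v)^{m-1}\big\rangle\ge\frac{\nu\beta}{m+\nu},
\]
by \eqref{eq:cheb} with $g(v)=v^{-\nu}$.
\end{proof}

\begin{lemma}\label{lem:cost}
For every $(\mu,\eta)$, we have $E[\log\{nT_N/(NT_n)\}]\le\alpha E(\eps)/m$.
\end{lemma}

\begin{proof}
By scale invariance, take $\eta=1$, and put $\xi=\|\mu\|^2$. Then $T_l$ is noncentral chi-square with $ld$ degrees of freedom and noncentrality $l\xi$. In particular, $E|\log T_l|<\infty$ and
\[
E(e^{-rT_l})=(1-v)^{ld/2}e^{-l\xi v/2},\qquad r=\frac{v}{2(1-v)},\qquad \frac{dr}{r}=\frac{dv}{v(1-v)} .
\]
Frullani's integral is $\log T=\int_0^\infty(e^{-r}-e^{-rT})\,dr/r$. For each $T$ its integrand has constant sign, so Fubini's theorem applies and gives
\begin{equation}\label{eq:elog}
E(\log T_l)=C+\int_0^1\big\{1-(1-v)^{ld/2-1}e^{-l\xi v/2}\big\}\frac{dv}{v},
\end{equation}
where $C=\int_0^1\{e^{-r}/(1-v)-1\}\,dv/v$ is a finite absolute constant.

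Write $w(v)=(1-v)^{M-1}e^{-N\xi v/2}$. In \eqref{eq:elog} for $l=n$, replace $v$ by $v/p$, which turns $e^{-n\xi v/2}$ into $e^{-N\xi v/2}$. Since $\log(N/n)=\int_p^1dv/v$, we obtain
\[
E\Big(\log\frac{nT_N}{NT_n}\Big)
=\int_0^p\Big\{\frac{(1-v/p)^{m-1}}{(1-v)^{M-1}}-1\Big\}\frac{w(v)}{v}\,dv-\int_p^1\frac{w(v)}{v}\,dv .
\]
By Bernoulli's inequality, $1-v/p\le(1-v)^{1/p}$. Also $m\ge1$ and $(m-1)/p=M-1-1/n$, so the expression in braces is at most $(1-v)^{-1/n}-1=vf(v)$. Dropping the last integral and applying \eqref{eq:cheb} with $g(v)=e^{-N\xi v/2}$,
\[
E\Big(\log\frac{nT_N}{NT_n}\Big)\le\int_0^pf(v)w(v)\,dv\le\alpha\int_0^pw(v)\,dv\le\alpha\int_0^1w(v)\,dv .
\]
Finally, $s_N\sim\chi^2_{2m}$ is independent of $T_N-s_N$, so
\[
E(\eps)=\int_0^\infty E(s_Ne^{-rT_N})\,dr=\int_0^\infty\frac{2m}{1+2r}\,E(e^{-rT_N})\,dr=m\int_0^1w(v)\,dv . \qedhere
\]
\end{proof}

\begin{thebibliography}{11}

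\bibitem[{Boisbunon \& Maruyama(2014)}]{boisbunon2014}
\textsc{Boisbunon, A.} \& \textsc{Maruyama, Y.} (2014).
\newblock Inadmissibility of the best equivariant predictive density in the unknown variance case.
\newblock \textit{Biometrika} \textbf{101}, 733--740. arXiv:1308.2765.

\bibitem[{George et~al.(2006)George, Liang \& Xu}]{george2006}
\textsc{George, E.~I.}, \textsc{Liang, F.} \& \textsc{Xu, X.} (2006).
\newblock Improved minimax predictive densities under Kullback--Leibler loss.
\newblock \textit{Ann. Statist.} \textbf{34}, 78--91.

\bibitem[{Hamura \& Kubokawa(2020)}]{hamura2020}
\textsc{Hamura, Y.} \& \textsc{Kubokawa, T.} (2020).
\newblock Bayesian predictive density estimation for a chi-squared model using information from a normal observation with unknown mean and variance.
\newblock arXiv:2006.07052.

\bibitem[{Kato(2009)}]{kato2009}
\textsc{Kato, K.} (2009).
\newblock Improved prediction for a multivariate normal distribution with unknown mean and variance.
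\newblock \textit{Ann. Inst. Statist. Math.} \textbf{61}, 531--542.

\bibitem[{Komaki(2001)}]{komaki2001}
\textsc{Komaki, F.} (2001).
\newblock A shrinkage predictive distribution for multivariate normal observables.
\newblock \textit{Biometrika} \textbf{88}, 859--864.

\bibitem[{Komaki(2007)}]{komaki2007}
\textsc{Komaki, F.} (2007).
\newblock Bayesian prediction based on a class of shrinkage priors for location-scale models.
\newblock \textit{Ann. Inst. Statist. Math.} \textbf{59}, 135--146.

\bibitem[{Liang \& Barron(2004)}]{liang2004}
\textsc{Liang, F.} \& \textsc{Barron, A.} (2004).
\newblock Exact minimax strategies for predictive density estimation, data compression, and model selection.
\newblock \textit{IEEE Trans. Inform. Theory} \textbf{50}, 2708--2726.

\bibitem[{Maruyama \& Strawderman(2005)}]{maruyama2005}
\textsc{Maruyama, Y.} \& \textsc{Strawderman, W.~E.} (2005).
\newblock A new class of generalized Bayes minimax ridge regression estimators.
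\newblock \textit{Ann. Statist.} \textbf{33}, 1753--1770.

\bibitem[{Maruyama \& Strawderman(2012)}]{maruyama2012}
\textsc{Maruyama, Y.} \& \textsc{Strawderman, W.~E.} (2012).
\newblock Bayesian predictive densities for linear regression models under $\alpha$-divergence loss: Some results and open problems.
\newblock \textit{IMS Collections} \textbf{8}, 42--56.

\bibitem[{Merhav \& Sason(2020)}]{merhav2020}
\textsc{Merhav, N.} \& \textsc{Sason, I.} (2020).
\newblock An integral representation of the logarithmic function with applications in information theory.
\newblock \textit{Entropy} \textbf{22}, 51. arXiv:1912.05812.

\bibitem[{Stein(1956)}]{stein1956}
\textsc{Stein, C.} (1956).
\newblock Inadmissibility of the usual estimator for the mean of a multivariate normal distribution.
\newblock In \textit{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~1. Berkeley: University of California Press, pp. 197--206.

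\end{thebibliography}

\end{document}
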